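# Plasmonic resonance in three-dimensional elasticity: arbitrary shapes, arbitrary frequencies, and cloaking with a fixed material

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Liu proved that an elastic ball whose Lamé constants violate one convexity condition can resonate when the frequency ω is much smaller than the loss δ. We treat every smooth inclusion and all real Lamé constants. Off an explicit critical set, the energy dissipated at a plasmonic resonance is of exact order δ/(δ²+ω⁴). At a fixed positive frequency, resonance occurs exactly on the critical set. Every shape has infinitely many resonant materials violating only the first, or only the second, convexity condition. We also construct an isotropic device, independent of δ and ω, that cloaks by anomalous localized resonance at every positive frequency, and we determine which sources it cloaks.

## 1. Introduction

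### 1.1 Setting

Let $D\subset\mathbb R^3$ be a bounded $C^3$ domain with connected exterior. Write $e(u)$ for the symmetric gradient, $C(\lambda,\mu)e=\lambda(\operatorname{tr}e)I+2\mu e$, and $K=\lambda+2\mu/3$. A pair $(\lambda,\mu)$ is *convex* if $\mu>0$ and $K>0$. The background $C_0=C(\lambda_0,\mu_0)$ is convex. The inclusion has $C=C(\lambda,\mu)$ with arbitrary real $\lambda,\mu$.

For $\delta>0$ and $\omega\ge0$ consider

$$-\operatorname{div}(\mathcal C_\delta e(u))-\omega^2\rho u=f,\qquad \mathcal C_\delta=\begin{cases}C-i\delta C_0&\text{in }D,\\ C_0&\text{outside }D.\end{cases}\tag{1}$$

The field $u$ is outgoing if $\omega>0$ and decays if $\omega=0$. The density is $\rho=1$, except in Theorem 4. The source lies in $X=\{f\in H^{-1}(\mathbb R^3)^3:\operatorname{supp}f\subset\bar B\}$, where $B\supset\bar D$ is any fixed open ball. The pairing $\langle f,v\rangle$ is antilinear in $v$.

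Put $(u,v)_\Omega=\int_\Omega C_0e(u):e(\bar v)$, omitting the subscript when $\Omega=\mathbb R^3$. The dissipated energy is

$$E=E(\delta,\omega,f)=\delta\|u\|_D^2 .$$

*Resonance* means that $E$ is unbounded as $\delta\to0$. *Cloaking by anomalous localized resonance* (CALR) means that, in addition, $u$ stays bounded outside a fixed ball.

For outgoing waves $e^{ik|x|}$, the sign $-i\delta$ is the dissipative one. The paper [1] uses $+i\delta$. Formula (2) below holds for both signs, with the same proof.

### 1.2 Known results

**Resonance.** Li, Li and Liu [1, Theorem 3.2] take $D$ to be a ball and assume $\omega\le h_0\delta$ with $h_0$ small. They prove $E\asymp\delta^{-1}$ on explicit families of pairs $(\lambda,\mu)$. This confirms, for the ball, their conjecture that breaking either convexity condition suffices for resonance.

For general shapes, the sharpest results concern proportional constants $(\lambda,\mu)=c(\lambda_0,\mu_0)$, for which a negative $c$ breaks both conditions. The problem then reduces to the elastic Neumann–Poincaré operator. Its essential spectrum was found by Ando, Kang and Miyanishi [2], and its eigenvalue asymptotics by Rozenblum [3]. Deng, Li and Liu [4] derived the corresponding small-particle expansion.

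At finite frequency, [5] treats the ball, and Li, Liu and Zou [6] treat more general shapes. These papers tune complex moduli to the frequency so that $E$ exceeds a prescribed threshold. They do not study a fixed real material with vanishing loss.

**Cloaking.** CALR was discovered by Milton and Nicorovici [7]. In elasticity it is known with fixed materials in two-dimensional statics; see Ando, Kang, Kim and Yu [8]. The three-dimensional results, [1, Theorem 4.1] for $\omega=0$ and [5] for $\omega>0$, retune the material to a mode number that grows as the loss decreases. They also assume that the incident field is purely toroidal.

### 1.3 New results

Define the *critical set* $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2\cup\Sigma_3$ in the $(\lambda,\mu)$-plane by

$$\begin{aligned}&\Sigma_0:\ \mu(\lambda+2\mu)=0, &&\Sigma_2:\ \mu(\lambda_0+3\mu_0)+\mu_0(\lambda_0+\mu_0)=0,\\ &\Sigma_1:\ \mu+\mu_0=0, &&\Sigma_3:\ \mu_0(\lambda+3\mu)+\mu(\lambda+\mu)=0.\end{aligned}$$

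Let $W=\dot H^1(\mathbb R^3)^3\subset L^6$, with inner product $(\cdot,\cdot)$. Define the bounded self-adjoint operator $A$ on $W$ by

$$(Au,v)=\int_D Ce(u):e(\bar v)+(u,v)_{\mathbb R^3\setminus D}.$$

Its kernel $N$ is the space of static plasmon waves. Put $\mathcal P=\{(\lambda,\mu)\notin\Sigma:N\ne0\}$.

**Theorem 1 (sharp frequency–loss law).** Let $(\lambda,\mu)\notin\Sigma$. Then $N$ is a finite-dimensional subspace of $L^2(\mathbb R^3)^3$. It has a basis $\psi_j$ that is orthonormal for $(\cdot,\cdot)_D$ and orthogonal in $L^2(\mathbb R^3)^3$. Fix $f\in X$, and put $m_j=\|\psi_j\|_{L^2(\mathbb R^3)}^2$ and $f_j=\langle f,\psi_j\rangle$.

(a) If some $f_j\neq0$, then as $(\delta,\omega)\to(0,0)$, with no relation between $\delta$ and $\omega$,

$$E=\bigl(1+O(\delta+\omega)\bigr)\sum_j\frac{\delta|f_j|^2}{\delta^2+m_j^2\omega^4}.\tag{2}$$

(b) If all $f_j=0$, in particular if $N=0$, then $E$ is bounded for bounded $\delta$ and $\omega$.

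(c) For $\omega>0$, $u$ converges in $H^1_{\rm loc}$ as $\delta\to0$, and $E=O(\delta)$, locally uniformly in $\omega>0$.

In case (a), $E\to\infty$ **if and only if $\omega^4=o(\delta)$**. Also, $E$ is asymptotic to its static value **if and only if $\omega^2=o(\delta)$**. Both ranges exceed the range $\omega\le h_0\delta$ of [1], even for the ball.

**Theorem 2 (one broken condition suffices, for every shape).** Let $p\in\Sigma\setminus\Sigma_0$, and let $\ell$ be a line through $p$ containing a convex pair. Then $p$ is a limit of points of $\mathcal P\cap\ell$. In particular:

(a) for every $K>0$, $\mathcal P$ contains infinitely many pairs with this $K$ and with $\mu<0$;

(b) for every $\mu>0$ with $\mu\ne\mu_0$, $\mathcal P$ contains infinitely many pairs with this $\mu$ and with $K<0$.

No pair in $\mathcal P$ has $\mu=\mu_0$. For each pair in $\mathcal P$, every ball outside $\bar D$ supports a smooth source to which (2) applies.

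**Theorem 3 (critical materials).** Let $(\lambda,\mu)\in\Sigma$ and fix $\omega\ge0$. Then $\sup_{\|f\|_X\le1}E\ge c/\delta$ for some $c>0$. For a residual set of $f\in X$,

$$\limsup_{\delta\to0}\delta^\alpha E=\infty\quad\text{for every }\alpha<1 .$$

If $(\lambda,\mu)\notin\Sigma_0$, the same holds within the sources that vanish in $D$.

By Theorems 1(c) and 3, **at a fixed $\omega>0$ some source resonates if and only if $(\lambda,\mu)\in\Sigma$**, whatever the shape.

For cloaking, let $D$ be the unit ball. Fix $a\in(0,1)$ and a real $\lambda_1\ne2\mu_0$. With $r=|x|$ and $r_a=\max(r,a)$, put in $D$

$$\lambda=\lambda_1r_a^{-6},\qquad \mu=-\mu_0r_a^{-6},\qquad \rho=-r_a^{-10}.\tag{3}$$

If $\lambda_1>2\mu_0/3$, only the first convexity condition is broken. Let $Z_n^m=\nabla_{S^2}Y_n^m\times\hat x/\sqrt{n(n+1)}$ be the orthonormal toroidal harmonics. Let $F$ be the field of $f$ in the homogeneous background, and put

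$$F_n^m=\int_{S^2}F\cdot\overline{Z_n^m},\qquad F_n=\Bigl(\sum_m|F_n^m|^2\Bigr)^{1/2}.$$

**Theorem 4 (CALR with a fixed material).** Take the medium (3), any $\omega>0$, and any source compactly supported outside $\bar D$. As $\delta\to0$, the field $u-F$ stays uniformly bounded in $|x|\ge a^{-2}$, and

$$\limsup_{\delta\to0}E=\infty\iff\sup_n\,na^{-n}F_n=\infty .\tag{4}$$

If $f$ is supported in $|x|>1/a$, then $E\to0$. For a real, non-radial point force at a point $x_0$ with $|x_0|=a^{-s}$, $0<s<2$,

$$E\asymp\delta^{s-1}|\log\delta|^{s}.\tag{5}$$

Such a force is therefore cloaked exactly when $|x_0|\le1/a$.

The resonant sources of Theorem 3 may touch $\partial D$. The device (3) is graded and has negative density. By (4), it does not cloak sources whose field has no toroidal part.

Three ideas come from the scalar theory: complementing conditions for limiting absorption (Nguyen [9]), the second-order frequency shift (Ammari, Millien, Ruiz and Zhang [10]), and folding by a change of variables [11, 12].

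## 2. Reduction to an operator equation

This section also covers the medium (3). Let $G_\omega$ be convolution with the Kupradze matrix

$$\Gamma_\omega=\mu_0^{-1}\Phi_kI+\omega^{-2}\nabla^2(\Phi_k-\Phi_{k_p}),\qquad \Phi_k=\frac{e^{ik|x|}}{4\pi|x|},$$

where $k=\omega/\sqrt{\mu_0}$ and $k_p=\omega/\sqrt{\lambda_0+2\mu_0}$. Expanding the exponentials gives $\Gamma_\omega=\sum_{j\ge0}\omega^j\Gamma^{(j)}$. Here $\Gamma^{(j)}$ is homogeneous of degree $j-1$, and $\Gamma^{(1)}$ is constant. The term $\Gamma^{(0)}$ is the Kelvin matrix, so $(G_0f,v)=\langle f,v\rangle$. The sum over $j\ge1$ converges in $W^{3,1}_{\rm loc}$ for all complex $\omega$.

Fix $\chi\in C_c^\infty$ equal to 1 near $\bar B$. Then

$$R_\omega=\chi(G_\omega-G_0)=\sum_{j\ge1}\omega^jR^{(j)}$$

is an entire family of compact operators $X\to W$.

Put $Vv=-\operatorname{div}((\mathcal C_\delta-C_0)e(v))-\omega^2(\rho-1)v$. It is supported in $\bar D$ and depends only on $v|_D$. Equation (1) says $u=G_\omega(f-Vu)$. It is therefore equivalent to

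$$Tv=(G_0+R_\omega)f,\qquad T=I+(G_0+R_\omega)V:W\to W.\tag{6}$$

The correspondence is $u=G_\omega(f-Vv)$, and $u=v$ in $B$.

Define $S$ by $(Su,v)=(u,v)_D$. Then $T$ is norm-continuous in $(\delta,\omega)\in[0,\infty)^2$, and $T-(A-i\delta S)$ is compact. When $\rho=1$, this difference equals $R_\omega V$.

**Lemma 5.** $T$ is invertible if $\delta>0$. It is injective if $\delta=0$ and $\omega>0$.

*Proof.* The number $((A-i\delta S)v,v)$ has imaginary part $-\delta\|v\|_D^2$ and real part at least $\|v\|^2-M\|v\|_D^2$, for some $M$. So for $\delta>0$ its modulus is at least $c_\delta\|v\|^2$, and $A-i\delta S$ is invertible. This settles $\omega=0$ and shows that $T$ is Fredholm of index zero for $\delta>0$. It remains to prove injectivity for $\omega>0$.

Let $u$ be an outgoing solution with $f=0$. Green's formula shows that the radiated power and $\delta\|u\|_D^2$, both nonnegative, sum to zero. Rellich's lemma and analyticity give $u=0$ outside $D$. If $\delta>0$, then $u|_D$ is a rigid motion with zero trace, so $u=0$.

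Let $\delta=0$. If $C$ is constant, $u$ is a compactly supported solution of $\operatorname{div}Ce(u)+\omega^2u=0$ on $\mathbb R^3$, and the Fourier transform gives $u=0$. For (3), $u$ solves throughout $|x|>a$ the elliptic system with analytic coefficients $\lambda_1r^{-6},-\mu_0r^{-6},-r^{-10}$. So $u$ is analytic, hence zero, in $|x|>a$. The Fourier argument then applies to the core. ∎

## 3. The flat interface and the Fredholm property

Use coordinates $y=(y',z)$, with $C$ in $z<0$ and $C_0$ in $z>0$. A *surface wave* is a nonzero static solution $U(z)e^{i\xi\cdot y'}$, with $\xi\in\mathbb R^2\setminus0$, that decays as $|z|\to\infty$ and has continuous displacement and traction. By rotation and scaling we may take $\xi=(1,0)$.

On $z=0$, let $t=(t',t_3)$ be the traction. Let $\theta$ and $d$ be the trace and the trace-free part of the tangential strain $(e_{ij})_{i,j\le2}$.

**Lemma 6.** Let $(\lambda,\mu)\notin\Sigma_0$. A surface wave exists if and only if $(\lambda,\mu)\in\Sigma_1\cup\Sigma_2\cup\Sigma_3$. It can be chosen with $|d|^2=1/2$, and with $|t'|$ equal to $\mu_0$, $2|\mu|$, $2\mu_0$ in the three respective cases.

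*Proof.* Write $U=(ip_1,p_2,p_3)$. For $z<0$ the equations are $p_2''=p_2$ and

$$\mu(p_1''-p_1)+(\lambda+\mu)(p_3'-p_1)=0,\qquad \mu(p_3''-p_3)+(\lambda+\mu)(p_3'-p_1)'=0 .$$

The traction is $(i\tau_1,\mu p_2',\tau_3)$, where $\tau_1=\mu(p_1'+p_3)$ and $\tau_3=\lambda(p_3'-p_1)+2\mu p_3'$. The component $p_2$ decouples, and $p_2=e^{-|z|}$ has continuous traction exactly on $\Sigma_1$.

Put $b_\pm=(1,\pm1)$. The decaying solutions $(p_1,p_3)$ in $z<0$ are spanned by

$$e^zb_+\qquad\text{and}\qquad e^z\bigl[2(\lambda+\mu)z\,b_++(\lambda+3\mu)b_-\bigr].$$

Their Cauchy data $(p_1,p_3;\tau_1,\tau_3)$ at $z=0$ are

$$(b_+;\,2\mu b_+),\qquad \bigl((\lambda+3\mu)b_-;\,2\mu(\lambda+\mu)b_-\bigr).$$

Reflection in $z$ gives the Cauchy data from $z>0$:

$$(b_-;\,-2\mu_0b_-),\qquad\bigl((\lambda_0+3\mu_0)b_+;\,-2\mu_0(\lambda_0+\mu_0)b_+\bigr).$$

The $b_+$ data are proportional exactly on $\Sigma_2$, and the $b_-$ data exactly on $\Sigma_3$. Normalizing $p_2(0)=1$ or $p_1(0)=1$ gives the stated values. ∎

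We need the Fredholm criterion for slightly more general tensors.

**Lemma 7.** Let $\mathcal B(x)$ be a Hermitian tensor acting on $3\times3$ matrices, uniformly continuous on each side of $\partial D$ and equal to $C_0$ far away. Assume that every frozen tensor, including the one-sided limits, has invertible symbol at nonzero real covectors. Assume that no frozen flat problem on $\partial D$ has a surface wave. Then the operator $A_{\mathcal B}$ of the form $\int\mathcal B\nabla u:\nabla\bar v$ is Fredholm on $W$.

In particular, $A$ is Fredholm when $(\lambda,\mu)\notin\Sigma$.

*Proof.* We first show $\|u\|\lesssim\|A_{\mathcal B}u\|$ for the frozen problems. For a constant tensor this follows from the Fourier transform.

For the flat problem with tensors $\mathcal B_\pm$, write $\operatorname{div}(\mathcal B\nabla u-g)=0$ with $\|g\|_{L^2}\lesssim\|A_{\mathcal B}u\|$. Solve $\operatorname{div}(\mathcal B_\pm\nabla v_\pm-g)=0$ on all of $\mathbb R^3$, with $\|v_\pm\|\lesssim\|g\|_{L^2}$. Then $u_\pm=u-v_\pm$ solves the homogeneous system in $\pm z>0$. A divergence-free $L^2$ field has a normal trace in $\dot H^{-1/2}(\mathbb R^2)$, the same from both sides. Hence the jumps $\phi$ of displacement and $\tau$ of conormal derivative between $u_+$ and $u_-$ satisfy

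$$\|\phi\|_{\dot H^{1/2}}+\|\tau\|_{\dot H^{-1/2}}\lesssim\|g\|_{L^2}.$$

Take the Fourier transform in $y'$. For almost every $\xi$, the pair $\hat u_\pm(\xi,\cdot)$ lies in the finite-dimensional space of decaying solutions. The jump map is injective on that space, because there is no surface wave. Homogeneity and compactness of the unit circle give

$$\sum_\pm\int_{\pm z>0}\bigl(|\partial_z\hat u_\pm|^2+|\xi|^2|\hat u_\pm|^2\bigr)dz\lesssim|\xi||\hat\phi|^2+|\xi|^{-1}|\hat\tau|^2 .$$

Integration in $\xi$ proves the flat estimate.

Now take a fine finite partition of unity, with one piece near infinity, and flatten $\partial D$ locally. The errors from freezing coefficients are small and can be absorbed. The commutators with the cutoffs are compact. We obtain $\|u\|\lesssim\|A_{\mathcal B}u\|+\|\mathcal Ku\|$ with $\mathcal K$ compact. So the self-adjoint operator $A_{\mathcal B}$ has closed range and finite-dimensional kernel. ∎

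## 4. Proof of Theorem 1

By Lemma 7, $\dim N<\infty$ and $T$ is Fredholm of index zero. By Lemma 5, $T$ is invertible whenever $(\delta,\omega)\ne(0,0)$. Its inverse is continuous there. This proves (c), and reduces (b) to a neighbourhood of $(0,0)$.

Let $V_0$ denote $V$ at $\delta=0$, so that $A=I+G_0V_0$. Let $L(\xi)\asymp|\xi|^2I$ be the symbol of $-\operatorname{div}C_0e(\cdot)$. For $\psi\in N$ we have $\psi=-G_0V_0\psi$, that is, $L\hat\psi=-\widehat{V_0\psi}$. Since $V_0\psi$ is the divergence of a compactly supported $L^2$ field, $\hat\psi=O(|\xi|^{-1})$. Together with $\nabla\psi\in L^2$, this gives $\psi\in L^2$.

If $\|\psi\|_D=0$, then $V_0\psi=0$, so $\psi=0$. Thus $(\cdot,\cdot)_D$ and the $L^2$ product are both positive definite on $N$. Simultaneous diagonalization gives the basis $\psi_j$.

Since $Vv$ has mean zero and $\Gamma^{(1)}$ is constant, $R^{(1)}V=0$. With $\epsilon=\delta+\omega^2$, it follows that

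$$T=A-i\delta S+\omega^2R^{(2)}V_0+O\bigl(\epsilon(\delta+\omega)\bigr).\tag{7}$$

To identify $R^{(2)}V_0$ on $N$, take $\omega=i\tau$ with $\tau>0$. Then $G_{i\tau}$ is the Fourier multiplier $(L+\tau^2)^{-1}$. Let $\psi,\psi'\in N$. Using $\psi'=-G_0V_0\psi'$, and $\chi=1$ near $\bar D$, Plancherel's theorem gives

$$(R_{i\tau}V_0\psi,\psi')=-\int\bigl[(L+\tau^2)^{-1}-L^{-1}\bigr]L\hat\psi\cdot\overline{L\hat\psi'}=\tau^2\int L(L+\tau^2)^{-1}\hat\psi\cdot\overline{\hat\psi'} .$$

Divide by $-\tau^2$ and let $\tau\to0$. Dominated convergence yields

$$(R^{(2)}V_0\psi,\psi')=-\int_{\mathbb R^3}\psi\cdot\overline{\psi'}.\tag{8}$$

Write the solution of (6) as $v=\sum c_j\psi_j+v_\perp$, with $v_\perp\in N^\perp$. The operator $A$ is invertible on $N^\perp$, and $T-A=O(\epsilon)$. Projecting (6) onto $N^\perp$ therefore gives $\|v_\perp\|\lesssim1+\epsilon|c|$. Pairing (6) with $\psi_j$ and using (7) and (8) gives

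$$-(i\delta+m_j\omega^2)c_j=f_j+O\bigl((\delta+\omega)(1+\epsilon|c|)\bigr).$$

Since $|i\delta+m_j\omega^2|\asymp\epsilon$, we get $\epsilon|c|\lesssim1$ for small $\delta$ and $\omega$. Hence $v_\perp=O(1)$, and

$$\|u\|_D=\Bigl(\sum_j\frac{|f_j|^2}{\delta^2+m_j^2\omega^4}\Bigr)^{1/2}+O\Bigl(\frac{\delta+\omega}{\epsilon}\Bigr).$$

If some $f_j\ne0$, the first term is of order $1/\epsilon$, and (2) follows. Otherwise $E\lesssim\delta(\delta+\omega)^2/(\delta+\omega^2)^2\lesssim1$. ∎

## 5. Critical materials and the role of curvature

**Lemma 8.** Let $(\lambda,\mu)\in\Sigma$. For small $h>0$ there are $u_h\in W$, supported in $B$, with

$$\|u_h\|\asymp\|u_h\|_D\asymp1,\qquad \|u_h\|_{L^2}+\|Au_h\|=O(h).$$

If $(\lambda,\mu)\notin\Sigma_0$, then also $\|u_h\|_{\mathbb R^3\setminus D}\asymp1$, and

$$(Au_h,u_h)=c_*h+O(h^2),\qquad c_*\ne0.\tag{9}$$

*Proof.* On $\Sigma_0$, take a nonzero $w\in C_c^\infty$ that is a curl if $\mu=0$, or a gradient if $\lambda+2\mu=0$. Then $\operatorname{div}Ce(w)=0$, and $u_h=h^{-1/2}w((x-x_0)/h)$ works for any $x_0\in D$. From now on let $(\lambda,\mu)\notin\Sigma_0$.

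*Step 1: construction.* Choose a boundary point with nonzero mean curvature, for example one farthest from a fixed point. In suitable coordinates centred there, $D=\{x_3<g(x')\}$ locally, where $g\in C_c^3(\mathbb R^2)$, $g(0)=0$, $\nabla g(0)=0$ and $\Delta g(0)\neq0$.

Let $U(z)e^{iy_1}$ be the surface wave of Lemma 6. Let $O_\xi$ be the rotation about the $z$-axis taking $(1,0)$ to $\xi/|\xi|$. For a nonzero $\beta\in C_c^\infty(0,\infty)$, put

$$w(y',z)=\int_{\mathbb R^2}\beta(|\xi|)\,O_\xi U(|\xi|z)\,e^{i\xi\cdot y'}d\xi .$$

This is an axisymmetric solution of the flat transmission problem. On each closed half-space it is smooth and rapidly decreasing, with positive strain energy for $C_0$. Define

$$u_h(x)=h^{-1/2}\eta(x)\,w\Bigl(\frac{x'}h,\frac{x_3-g(x')}h\Bigr),$$

where the cutoff $\eta$ has small support and equals 1 near 0. The cutoff contributes errors smaller than any power of $h$.

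In the variables $y'=x'/h$, $z=(x_3-g(x'))/h$, the interface is flat. The rescaled gradient of a field $v$ becomes $\nabla v-\partial_zv\otimes\nabla g(hy')$. Moreover,

$$\nabla g(hy')=h\nabla\gamma(y')+O(h^2|y'|^2),\qquad \gamma(y')=\tfrac12\,y'\cdot\nabla^2g(0)y' .$$

Since $w$ solves the flat problem and decreases rapidly, $|(Au_h,v)|\lesssim h\|v\|$ for all $v\in W$. The other norm estimates follow by scaling. With $\sigma$ the stress of $w$ in the flat problem, the same substitution gives the expansion in (9), with

$$c_*=-2\operatorname{Re}\int_{\mathbb R^3}(\sigma\nabla\gamma)\cdot\partial_z\bar w .$$

*Step 2: reduction to the interface.* In each half-space $\operatorname{div}\sigma=0$, so

$$2\operatorname{Re}\,(\sigma\nabla\gamma)\cdot\partial_z\bar w=2\operatorname{Re}\operatorname{div}(\gamma\sigma\partial_z\bar w)-\gamma\,\partial_z\bigl(\sigma:e(\bar w)\bigr).$$

Integration gives

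$$c_*=\int_{\mathbb R^2}\gamma\,\mathcal J\,dy',\tag{10}$$

where $\mathcal J$ is the value of $\sigma:e(\bar w)-2\operatorname{Re}\,t\cdot\partial_z\bar w$ at $z=0^-$ minus its value at $z=0^+$. The same identity with $\gamma$ replaced by 1 shows that $\int\mathcal J=0$.

The quantities $d$, $\theta$, $t$ and $\nabla_{y'}w_3$ agree on the two sides. At $z=0^-$,

$$\partial_zw_i=t_i/\mu-\partial_iw_3\quad(i=1,2),\qquad \partial_zw_3=\frac{t_3-\lambda\theta}{\lambda+2\mu},$$

and the same holds at $z=0^+$ with $\lambda_0,\mu_0$. Substituting, the terms $t'\cdot\nabla_{y'}\bar w_3$ cancel, and

$$\mathcal J=(\mu-\mu_0)\Bigl(2|d|^2+\frac{|t'|^2}{\mu\mu_0}\Bigr)+Q(\theta,t_3),\tag{11}$$

where $Q$ is a Hermitian form with constant coefficients. By axisymmetry $\mathcal J$ is radial. So (10) becomes $c_*=\frac14\Delta g(0)\int|y'|^2\mathcal J$.

*Step 3: nonvanishing.* Let $d^0,t^0,\theta^0$ be the values for the surface wave. The Fourier transforms of $d,t',\theta,t_3$ are a common radial factor $b(|\xi|)=\mathrm{const}\cdot|\xi|\beta(|\xi|)$ times

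$$O_\xi d^0O_\xi^T,\qquad O_\xi t'^0,\qquad\theta^0,\qquad t_3^0 .$$

By Plancherel's theorem, $\int\mathcal J=0$ says that the form (11) vanishes at $(d^0,t^0,\theta^0)$.

Likewise, $\int|y'|^2\mathcal J$ is the integral of the form (11) evaluated on the $\xi$-derivatives of these transforms. Use polar coordinates in $\xi$. The radial derivatives contribute $|b'|^2$ times the value just shown to be zero. The angular derivative annihilates the scalars, preserves the norm of the vector, and doubles the norm of the symmetric trace-free tensor. Therefore

$$\int|y'|^2\mathcal J=(\mu-\mu_0)\Bigl(8|d^0|^2+\frac{|t'^0|^2}{\mu\mu_0}\Bigr)\int\frac{|b|^2}{|\xi|^2}\,d\xi .$$

By Lemma 6, the middle factor equals $3$ on $\Sigma_1$, $4(\mu+\mu_0)/\mu_0$ on $\Sigma_2$, and $4(\mu+\mu_0)/\mu$ on $\Sigma_3$. On $\Sigma_1$ we have $\mu\neq\mu_0$. On $\Sigma_2$ we have $-\mu_0<\mu<0$. On $\Sigma_3$, $\mu=-\mu_0$ is impossible, and $\mu=\mu_0$ forces $\lambda+2\mu=0$, which is excluded. So $c_*\ne0$. ∎

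### Proof of Theorem 2

If the self-adjoint operator $A$ has closed range, it is boundedly invertible on $N^\perp$, and so $|(Av,v)|\lesssim\|Av\|^2$. At $p$ this contradicts Lemma 8. Hence the range of $A$ is not closed at $p$.

Let $p_0\in\ell$ be convex, and let $A(t)$ correspond to the pair $p_0+t(p-p_0)$. Then $A(0)$ is positive and invertible, and

$$A(t)=A(0)^{1/2}(I+tH)A(0)^{1/2}$$

with $H$ bounded and self-adjoint. Since $I+H$ does not have closed range, $-1$ is a non-isolated point of the spectrum of $H$. So $A(t_j)$ is non-invertible for distinct numbers $t_j\to1$.

The set $\Sigma$ is the zero set of a polynomial that does not vanish at $p_0$, so $\Sigma\cap\ell$ is finite. For large $j$, Lemma 7 shows that $A(t_j)$ is Fredholm. Being self-adjoint and non-invertible, it has a nontrivial kernel. This proves the main assertion.

A line $K=\mathrm{const}>0$ meets $\Sigma_1$ and $\Sigma_2$ at two distinct points with $\mu<0$. At most one of them lies in $\Sigma_0$. This gives (a).

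A line $\mu=\mathrm{const}>0$ meets $\Sigma_3$ where

$$K=-\frac{\mu(\mu+7\mu_0)}{3(\mu+\mu_0)}<0,\qquad \lambda+2\mu=\frac{\mu(\mu-\mu_0)}{\mu+\mu_0}.$$

This gives (b).

The case $\mu=\mu_0$ is the classical one of equal shear moduli, due to Hill. Let $\lambda(x)$ be the piecewise constant coefficient. For $\psi\in N$, the divergence of the equation shows that $(\lambda(x)+2\mu_0)\operatorname{div}\psi\in L^2$ is harmonic, hence zero. Off $\Sigma_0$ this gives $\operatorname{div}\psi=0$, then $\Delta\psi=0$, and so $\psi=0$.

Finally, suppose that $\psi\in N$ vanishes on an exterior ball. By analyticity it vanishes outside $D$. Off $\Sigma_0$, the Fourier argument of Lemma 5 then gives $\psi=0$. So every exterior ball supports a smooth $f$ with some $f_j\ne0$. ∎

### Proof of Theorem 3

Let $\Omega=D$, or let $\Omega=\mathbb R^3\setminus D$ for the last assertion. With $u_h$ from Lemma 8, define $f_h$ by $\langle f_h,v\rangle=(u_h,v)_\Omega$. These sources are bounded in $X$ and supported in $\bar\Omega$, and $\langle f_h,u_h\rangle\ge c>0$.

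Fix $\delta>0$, and let $v_h$ solve (6) with source $f_h$. By Lemma 5, $v_h$ is bounded as $h\to0$. Testing (1) with $u_h$ gives

$$\langle f_h,u_h\rangle=(v_h,Au_h)-i\delta(v_h,u_h)_D-\omega^2\int v_h\cdot\bar u_h .$$

The first and third terms on the right tend to zero. Hence $\liminf_{h\to0}\|v_h\|_D\ge c'/\delta$, with $c'$ independent of $\delta$. This proves the lower bound on $\sup E$.

For $\alpha<1$, the maps $f\mapsto\delta^{(1+\alpha)/2}e(u)|_D\in L^2(D)$ therefore have unbounded norms along $\delta=1/j$. Apply the Banach–Steinhaus theorem, and intersect the resulting residual sets over a sequence $\alpha\uparrow1$. ∎

## 6. Proof of Theorem 4

The scattered field $u-F$ depends only on $F$ near $\bar D$. Cutting $F$ off near $\operatorname{supp}f$, we may therefore replace any distributional source by a smooth one. Take $B$ centred at 0 and $\chi$ radial. Then $T$ commutes with the action of $O(3)$.

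Toroidal fields $\phi(r)Z_n^m$ have parity opposite to that of the spheroidal fields $\phi_1(r)Y_n^m\hat x+\phi_2(r)\nabla_{S^2}Y_n^m$. So the problem decouples by type and by $(n,m)$. Fix a large $n_0$, depending only on $a$ and $k$. Let $W_1\subset W$ be the closed span of all spheroidal fields and of the toroidal fields of degree less than $n_0$.

### Step 1: no resonance in $W_1$

Choose a continuous, compactly supported $\zeta\ge0$ with $\zeta(1)=3\mu_0$. Define $A'$ by

$$(A'u,v)=(Au,v)+\int_{|x|>1}\zeta(r)\,(\hat x\cdot\operatorname{curl}u)(\hat x\cdot\operatorname{curl}\bar v).$$

All its frozen tensors are elliptic. In the flat problem, the added term changes only the exterior equation for $p_2$, which becomes $p_2''=4p_2$. For $p_2(0)=1$, the interior and exterior tractions are now $-\mu_0$ and $-2\mu_0$, so they do not match. Also $(\lambda_1,-\mu_0)\notin\Sigma_0\cup\Sigma_2\cup\Sigma_3$. There is thus no surface wave, and $A'$ is Fredholm by Lemma 7. It commutes with $O(3)$, so its restriction to $W_1$ is self-adjoint and Fredholm.

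The quantity $\hat x\cdot\operatorname{curl}u$ vanishes for spheroidal fields. For $u=\phi(r)Z_n^m$ it equals $\sqrt{n(n+1)}\,r^{-1}\phi Y_n^m$, which contains no derivative of $\phi$. So $A'-A$ is compact on $W_1$.

Consequently, at $\delta=0$ the operator $T|_{W_1}$ is Fredholm of index zero. It is invertible by Lemma 5. The $W_1$-component of the solution thus stays bounded as $\delta\to0$. It contributes $O(\delta)$ to $E$, and $O(1)$ to $u-F$ in $|x|\ge a^{-2}$.

### Step 2: toroidal modes of degree $n\ge n_0$

Write such a mode as $rw(r)Z_n^m$, and put $L_n=(n-1)(n+2)$. Its squared norm $\|\cdot\|_D^2$ is $\mu_0|w|_n^2$, where

$$|w|_n^2=\int_0^1\bigl(r^4|w'|^2+L_nr^2|w|^2\bigr)dr .$$

The interior equation is that of the form

$$q_\delta(w)=\int_0^1\Bigl[(r_a^{-6}+i\delta)\bigl(r^4|w'|^2+L_nr^2|w|^2\bigr)-k^2r_a^{-10}r^4|w|^2\Bigr]dr .$$

For $n_0$ large, $q_0(w)\asymp|w|_n^2$, uniformly in $n$. Let $w_\delta$ be the finite-energy interior solution with $w_\delta(1)=1$, and put

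$$\Lambda_\delta=q_\delta(w_\delta)=(1+i\delta)w_\delta'(1).$$

The minimum of $|w|_n^2$ subject to $w(1)=1$ is $n-1$, attained at $r^{n-1}$. Coercivity therefore gives $|w_\delta|_n^2\asymp n$ and $|w_\delta-w_0|_n\lesssim\delta\sqrt n$. Since $w_0$ is $q_0$-orthogonal to $w_\delta-w_0$,

$$\Lambda_\delta=\Lambda_0+i\delta|w_\delta|_n^2+O(\delta^2n).\tag{12}$$

The background equation is

$$-(r^4w')'+L_nr^2w-k^2r^4w=0.\tag{13}$$

By the large-order asymptotics of spherical Bessel functions, its regular and outgoing solutions satisfy

$$J=\frac{j_n(kr)}{rj_n(k)}=r^{n-1}\bigl(1+O(1/n)\bigr),\qquad H=\frac{h_n(kr)}{rh_n(k)}=r^{-n-2}\bigl(1+O(1/n)\bigr).$$

The power series show that the $O(1/n)$ terms are of that size in $C^1_{\rm loc}(0,\infty)$.

The solution is $c_n^mw_\delta$ inside $D$, and $F_n^mJ+(c_n^m-F_n^m)H$ just outside. Continuity of traction gives

$$\bigl(\Lambda_\delta+H'(1)\bigr)c_n^m=\bigl(H'(1)-J'(1)\bigr)F_n^m.\tag{14}$$

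We now compute $\Lambda_0+H'(1)$. Put $b=1/a$. For $a<r<1$, write $w_0(r)=P(1/r)$. Direct substitution shows that $P$ solves (13) on $(1,b)$; this is the reason for the exponents in (3).

For $r<a$, $w_0$ is a multiple of $J(r/a^2)$. Matching $w_0$ and $w_0'$ at $r=a$ gives $(JP)'(b)=0$. Since $P(1)=1$,

$$P=\frac{H+\kappa J}{1+\kappa},\qquad \kappa=-\frac{(JH)'(b)}{(J^2)'(b)}=\frac{3a^{2n+1}}{2n}\bigl(1+O(1/n)\bigr).$$

As $\Lambda_0=-P'(1)$, we obtain

$$\Lambda_0+H'(1)=\frac{\kappa}{1+\kappa}\bigl(H'(1)-J'(1)\bigr)=-3a^{2n+1}\bigl(1+O(1/n)\bigr).$$

The leading term here is real, while the term $i\delta|w_\delta|_n^2$ in (12) is imaginary. So $|\Lambda_\delta+H'(1)|\asymp a^{2n}+n\delta$, uniformly for $n\ge n_0$ and small $\delta$. By (14),

$$|c_n^m|\asymp\frac{n|F_n^m|}{a^{2n}+n\delta}.\tag{15}$$

### Step 3: localization and energy

If $f$ vanishes near the closed ball of radius $r_1>1$, then the toroidal coefficients $F_n^mr_1J(r_1)$ of $F$ on its boundary are square summable. Hence $F_n\lesssim r_1^{-n}$.

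The function $|h_n(kr)|$ decreases in $r$, so $|rH(r)|\lesssim a^{2n}$ for $r\ge a^{-2}$. Also $\sum_m|Z_n^m|^2=(2n+1)/4\pi$. By (15), the modes of Step 2 contribute at most a constant times $\sum n^{3/2}F_n<\infty$ to $|u-F|$ in that region. With Step 1, this proves the boundedness assertion.

By (15) and Step 1, $E=E_1+O(\delta)$, where

$$E_1\asymp\sum_{n\ge n_0}(na^{-n}F_n)^2\,\frac{t_n}{(1+t_n)^2},\qquad t_n=n\delta a^{-2n}.\tag{16}$$

Since $t_{n+1}/t_n\ge a^{-2}$, the sum $\sum t_n/(1+t_n)^2$ is bounded uniformly in $\delta$. So $E$ is bounded if $na^{-n}F_n$ is bounded. Conversely, the choice $\delta=a^{2n}/n$ gives $E\gtrsim(na^{-n}F_n)^2$. This proves (4). If one can take $r_1>1/a$, dominated convergence in (16) gives $E\to0$.

Finally, consider a point force $\mathbf p\in\mathbb R^3$ at $x_0$, with $r_0=|x_0|=a^{-s}$. The gradient part of $\Gamma_\omega\mathbf p$ has no toroidal component. The Cartesian components of $Z_n^m$ are spherical harmonics of degree $n$. The addition theorem for $\Phi_k$ therefore gives

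$$F_n^m=ik\mu_0^{-1}j_n(k)h_n(kr_0)\,\mathbf p\cdot\overline{Z_n^m(\hat x_0)} .$$

By rotational symmetry, $\sum_m|\mathbf p\cdot Z_n^m(\hat x_0)|^2=\frac{2n+1}{8\pi}|\mathbf p\times\hat x_0|^2$. So $F_n^2\asymp r_0^{-2n}/n$ for large $n$ when the force is not radial.

Let $n_*$ be the first index with $t_{n_*}\ge1$. Then $a^{2n_*}\asymp n_*\delta$ and $n_*\asymp|\log\delta|$. The terms of (16) with large $n$ are of order $\delta n^2(a^2r_0)^{-2n}$ for $n<n_*$, and of order $\delta^{-1}r_0^{-2n}$ for $n\ge n_*$. Since $1<r_0<a^{-2}$, they grow geometrically up to $n_*$ and decay geometrically afterwards. Thus

$$E\asymp\delta^{-1}r_0^{-2n_*}\asymp\delta^{-1}(n_*\delta)^s ,$$

which is (5). ∎
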